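\documentclass{article}

\usepackage{amsthm, amssymb, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{plain}
\newtheorem*{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\E}{\mathrm{E}}

\title{A Short Analysis of Kane's PRG for Polynomial Threshold Functions of Gaussians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

The sign $f=\sgn(p)$ of a real polynomial $p$ on $\R^n$ of degree at most $d$ is called a degree-$d$ polynomial threshold function (PTF). A pseudorandom generator (PRG) for PTFs of Gaussians uses few random bits to produce a vector on which every such $f$ has nearly the same expectation as it has on a standard Gaussian. Kane \cite{Kane} obtained a PRG from a normalized sum of vectors of limited independence. We give a short proof of his main theorem, in the following form.

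\begin{thm}\label{MainThm}
For every $c>0$ there is a constant $K$ with the following property. Let $\epsilon>0$, and let $d,N,k$ be positive integers with $N\geq K^d\epsilon^{-2-c}$ and $k\geq Kd$. Let $X_1,\ldots,X_N$ be independent random vectors in $\R^n$, each a $k$-independent family of standard Gaussians, and put $X=\frac{1}{\sqrt N}\sum_{i=1}^N X_i$. If $Y$ is a standard Gaussian in $\R^n$, then every degree-$d$ PTF $f$ satisfies
$$
|\E[f(X)]-\E[f(Y)]|<\epsilon.
$$
\end{thm}

Replacing $c$ by $c+2$ gives Theorem 1 of \cite{Kane}, which has $\epsilon^{-4-c}$. The step from this theorem to a finite seed, in Section 6 of \cite{Kane}, uses only its statement, and we do not repeat it.

Meka and Zuckerman \cite{MZ} gave the first PRGs for PTFs of general degree, with seed length $(d/\epsilon)^{O(d)}\log n$. After \cite{Kane}, the exponent $2+c$ was reached in \cite{KaneStructure} at a large cost in $d$. O'Donnell, Servedio and Tan \cite{OST} remark that correcting a typo in \cite{Kane} appears to give that exponent as well, so our contribution is the proof rather than the bound. The dependence on $d$ was made polynomial in \cite{OST}, with an appendix by Kane, and independently by Kelley and Meka \cite{KM}. The analysis in \cite{KM} is the simplest earlier one that we know of, and its scheme has since been used in \cite{YZ,DKLP}.

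We keep the strategy of \cite{Kane}, which is also that of \cite{OST,KM}. One bounds $f$ from below by a smooth function $g$ that agrees with $f$ on most Gaussian inputs, and then replaces the $X_i$ by true Gaussians one at a time. The difficulty is that each replacement takes place around a point $x$ whose distribution we do not control. The earlier proofs build into $g$ a test that $p$ varies little nearby. That test must itself vary little, which calls for another test, and so on. There are order $d^2$ tests in \cite{Kane}. In \cite{KM} there are $d$, comparing consecutive derivatives of $p$. The replacement step is then a case analysis on the last test to fail at $x$, supported by moment bounds for all the derivatives and a Taylor expansion of the product of the tests.

Our proof has one test, and treats every $x$ in the same way. The idea is to write $p$ as a Gaussian average of another polynomial $q$, and to compare it with the same average of $q^2$:
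$$
p(x)=\E[q(x+\delta Z)],\qquad F(x)=\E[q(x+\delta Z)^2].
$$
We take $g$ to be a smooth function of $p/\sqrt F$. Since $p$ and $F$ are both averages at scale $\delta$, a step of size $1/\sqrt N\ll\delta$ from \emph{any} point leaves them concentrated, on the scales $\sqrt F$ and $F$ respectively. No further tests are needed, and a Taylor expansion in two variables handles the replacement. Moreover, $p/\sqrt F$ is close to $0$ only where $q$ often takes both signs nearby, and this is rare because $\sgn(q)$ has small noise sensitivity. Averaged squares already occur among the tests of \cite{Kane,OST}. What we believe to be new is inverting the average, so that $p$ is itself smoothed and a single ratio suffices.

Section \ref{basicSec} collects facts about Gaussian polynomials, of which only hypercontractivity and the Hermite expansion are quoted without proof. Section \ref{normSec} proves the two properties of $F$ just described, and Section \ref{mainSec} deduces Theorem \ref{MainThm}. Section \ref{degreeSec}, which is not needed for Theorem \ref{MainThm}, shows that the same argument gives polynomial dependence on $d$ when supplied with one lemma from \cite{KM}.

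\section{Definitions and Basic Properties}\label{basicSec}

Throughout, $Y,Z,Z'$ are independent standard Gaussians in $\R^n$. For a function $P$ on $\R^n$ we write $\E[P]=\E[P(Y)]$ and $|P|_t=\E[|P(Y)|^t]^{1/t}$. The value of $\sgn(0)$ may be any number in $[-1,1]$.

\begin{defn}
A random vector $W$ in $\R^n$ is a $k$-independent family of standard Gaussians if any $k$ or fewer of its coordinates are independent standard Gaussians.
\end{defn}

All that we use about such a $W$ is that $\E[P(W)]=\E[P]$ for polynomials $P$ of degree at most $k$.

\begin{defn}
For $0\leq\rho\leq1$, the noise operator is given by
$$
U_\rho P(y)=\E\big[P(\rho y+\sqrt{1-\rho^2}\,Z)\big].
$$
\end{defn}

This operator multiplies the degree-$j$ part of the Hermite expansion of $P$ by $\rho^j$ (see \cite[Chapter 11]{ODonnell}). So it preserves means, does not raise degrees, and satisfies
\begin{equation}\label{gapEq}
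|U_\rho P-\E[P]|_2\leq\rho|P|_2.
\end{equation}

We need the usual form of hypercontractivity for polynomials \cite{Nelson,ODonnell}.

\begin{lem}\label{hyperLem}
A polynomial $P$ of degree at most $d$ has $|P|_t\leq(t-1)^{d/2}|P|_2$ for all $t\geq2$.
\end{lem}

A standard consequence is that a polynomial with small mean takes both signs.

\begin{cor}\label{signCor}
Let $\eta_d=3^{-d-1}$. If $P$ has degree at most $d$ and $|\E[P]|<\eta_d|P|_2$, then $\pr(P(Z)>0)$ and $\pr(P(Z)<0)$ are both at least $\eta_d^2$.
\end{cor}
\begin{proof}
Scale so that $|P|_2=1$. By H\"older's inequality and Lemma \ref{hyperLem},
$$
1=\E[P^2]^3\leq|P|_1^2\,\E[P^4]\leq 9^d|P|_1^2,
$$
so $|P|_1\geq3\eta_d$. By Cauchy--Schwarz,
$$
\pr(\pm P(Z)>0)^{1/2}\geq\E[\max(\pm P,0)]=\frac{|P|_1\pm\E[P]}{2}\geq\eta_d.\qedhere
$$
\end{proof}

The next lemma is Kane's bound on Gaussian noise sensitivity \cite{KaneNoise}. We include his argument.

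\begin{lem}\label{noiseLem}
If $q$ has degree at most $d$ and $0<\delta\leq1$, then
$$
\pr\big(q(Y+\delta Z)\,q(Y+\delta Z')<0\big)\leq d\delta.
$$
\end{lem}
\begin{proof}
Define $\theta\in(0,\pi/2)$ by $\cos\theta=1/(1+\delta^2)$, so that $\theta\leq\tan\theta\leq2\delta$. Put $V_\phi=\sqrt{1+\delta^2}\,(Z\cos\phi+Z'\sin\phi)$. For each $\phi$, the Gaussian pair $(V_\phi,V_{\phi+\theta})$ has the same covariance as $(Y+\delta Z,Y+\delta Z')$, and hence the same law. We may therefore bound $\pr(q(V_\phi)q(V_{\phi+\theta})<0)$ with $\phi$ uniform modulo $2\pi$.

Fix $Z$ and $Z'$. Then $q(V_\phi)$ is a trigonometric polynomial in $\phi$ of degree at most $d$. If it vanishes identically, the event does not occur. Otherwise it has at most $2d$ zeros modulo $2\pi$, and the event requires one of them to lie in $(\phi,\phi+\theta)$. This has probability at most $2d\theta/(2\pi)\leq d\delta$.
\end{proof}

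\section{The Local Norm}\label{normSec}

Fix a nonzero polynomial $p$ of degree at most $d$, and a number $0<\delta\leq1$. The linear map $q\mapsto\E[q(\,\cdot+\delta Z)]$ leaves the top-degree terms of a polynomial unchanged. It is therefore injective, and hence bijective, on the polynomials of degree at most $d$.

\begin{defn}
Let $q$ be the polynomial of degree at most $d$ with $p(x)=\E[q(x+\delta Z)]$ for all $x$, and set
$$
F(x)=\E[q(x+\delta Z)^2].
$$
We call $\sqrt F$ the local norm of $p$.
\end{defn}

Note that $F$ is a polynomial of degree at most $2d$, and is positive everywhere because $q$ is nonzero.

Our first proposition says that $p$ is rarely much smaller than its local norm. It plays the role of the strong anticoncentration estimate in \cite{Kane}.

\begin{prop}\label{antiProp}
We have
$$
\pr\left(|p(Y)|<\eta_d\sqrt{F(Y)}\right)\leq\frac{d\delta}{2\eta_d^4}.
$$
\end{prop}
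\begin{proof}
The polynomial $z\mapsto q(y+\delta z)$ has mean $p(y)$ and $L^2$ norm $\sqrt{F(y)}$. So if $|p(y)|<\eta_d\sqrt{F(y)}$, Corollary \ref{signCor} shows that $q(y+\delta Z)$ and $q(y+\delta Z')$ have opposite signs with probability at least $2\eta_d^4$. Now average over $y=Y$ and apply Lemma \ref{noiseLem}.
\end{proof}

The second says that $p$ and $F$ are concentrated after a small step. It makes no assumption on the starting point.

\begin{prop}\label{stableProp}
Let $r\geq2$, $N\geq1$ and $\beta=(3r)^d/(\delta\sqrt N)$. For every $x\in\R^n$ there is a $\kappa>0$ such that the polynomials
$$
A(y)=\kappa^{-1}p\big(x+y/\sqrt N\big),\qquad B(y)=\kappa^{-2}F\big(x+y/\sqrt N\big)
$$
satisfy $\E[B]=1$, $|A-\E[A]|_r\leq\beta$ and $|B-1|_r\leq\beta$.
\end{prop}
\begin{proof}
Let $\sigma=\sqrt{\delta^2+1/N}$ and $\rho=1/(\sigma\sqrt N)\leq1/(\delta\sqrt N)$. Put $Q(z)=\kappa^{-1}q(x+\sigma z)$, with $\kappa>0$ chosen so that $|Q|_2=1$. Since
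$$
\sigma\big(\rho y+\sqrt{1-\rho^2}\,Z\big)=y/\sqrt N+\delta Z,
$$
we have
$$
A=U_\rho Q,\qquad B=U_\rho(Q^2).
$$
In particular $\E[B]=1$. Lemma \ref{hyperLem} and \eqref{gapEq} give
$$
|A-\E[A]|_r\leq r^{d/2}\rho,\qquad |B-1|_r\leq r^d\rho\,|Q^2|_2=r^d\rho\,|Q|_4^2\leq(3r)^d\rho.\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{MainThm}}\label{mainSec}

Fix, once and for all, a smooth function $h:\R\rightarrow[-1,1]$ equal to $-1$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $a\in\R$ and $b>0$ put $\psi(a,b)=h(a/\sqrt b)$. The following lemma bounds the cost of one replacement.

\begin{lem}\label{taylorLem}
Let $r\geq2$ be even, and let $A,B$ be polynomials of degree at most $2d$, with $B$ positive everywhere and $\E[B]=1$. If $W$ is a $2dr$-independent family of standard Gaussians, then
$$
\big|\E[\psi(A(W),B(W))]-\E[\psi(A(Y),B(Y))]\big|=O_r\big(|A-\E[A]|_r^r+|B-1|_r^r\big).
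$$
\end{lem}
\begin{proof}
Each partial derivative of $\psi$ is bounded on the strip $1/2\leq b\leq3/2$, since $\psi$ is locally constant on the part of the strip where $|a|>2$ and the rest is compact. Let $m=\E[A]$, and let $T$ be the Taylor polynomial of $\psi$ of degree $r-1$ at $(m,1)$. There is a constant $C_r$, depending only on $r$, such that
\begin{equation}\label{taylorEq}
|\psi(a,b)-T(a,b)|\leq C_r\big((a-m)^r+(b-1)^r\big)\qquad\text{for all }a\in\R,\ b>0.
\end{equation}
Indeed, let $D=\max(|a-m|,|b-1|)$. For $D\leq1/2$ this is Taylor's theorem. For $D>1/2$ it holds because $|\psi|\leq1$ and $|T|=O_r(D^{r-1})$.

Substitute $a=A$ and $b=B$. Then $T$ and the right side of \eqref{taylorEq} become polynomials of degree at most $2dr$, so each has the same expectation at $W$ as at $Y$. Both expectations in the statement therefore lie within $C_r(|A-m|_r^r+|B-1|_r^r)$ of $\E[T(A,B)]$.
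\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Let $f=\sgn(p)$, where we may assume that $p$ is nonzero. Let $r\geq4$ be even and suppose that $k\geq2dr$. For parameters $\delta,\eta\in(0,1]$, define $F$ as in Section \ref{normSec} and set
$$
g=h\left(\frac{p}{\eta\sqrt F}\right).
$$
Then $-1\leq g\leq f\leq 1$ everywhere, and $g=f$ wherever $|p|\geq\eta\sqrt F$.

Write $Y=\frac1{\sqrt N}\sum_{i=1}^NY_i$, where the $Y_i$ are standard Gaussians independent of each other and of the $X_i$. Pass from $X$ to $Y$ by replacing $X_i$ with $Y_i$ for $i=1,\ldots,N$ in turn. At step $i$, condition on the other $N-1$ vectors, and let $x$ be their sum divided by $\sqrt N$. With $A,B,\beta$ as in Proposition \ref{stableProp},
$$
g\big(x+y/\sqrt N\big)=\psi\big(A(y)/\eta,\,B(y)\big).
$$
By Lemma \ref{taylorLem}, the step changes the expectation of $g$ by $O_r((\beta/\eta)^r)$, whatever $x$ is. Summing over the steps,
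\begin{align}
\E[f(Y)]-\E[f(X)]&\leq\E[f(Y)-g(Y)]+\E[g(Y)]-\E[g(X)]\notag\\
&\leq2\,\pr\left(|p(Y)|<\eta\sqrt{F(Y)}\right)+O_r\big(N(\beta/\eta)^r\big).\label{mainEq}
\end{align}

Take $\eta=\eta_d$. By Proposition \ref{antiProp} and the value of $\beta$, the right side is at most
$$
2^{O_r(d)}\big(\delta+\delta^{-r}N^{1-r/2}\big).
$$
The two terms in parentheses are equal when $\delta=N^{-(r-2)/(2r+2)}$. Making this choice, and applying the same argument to $-f$, we obtain
$$
|\E[f(X)]-\E[f(Y)]|\leq C^d\,N^{-(r-2)/(2r+2)}
$$
for some $C$ depending only on $r$. Finally, choose $r$ so large that $\frac{r-2}{2r+2}\geq\frac1{2+c}$. The theorem then holds with $K=\max(2r,\,2C^{2+c})$.
\end{proof}

For example, $r=6$ shows that $k=12d$ and $N\geq2^{O(d)}\epsilon^{-7/2}$ suffice.

\section{Large Degree Version}\label{degreeSec}

The factors $2^{O(d)}$ above come only from the constants in Propositions \ref{antiProp} and \ref{stableProp}. Improving these constants, with the same $F$ and the same replacement argument, recovers the polynomial dependence on $d$ proved in \cite{OST,KM}.

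\begin{thm}\label{polyThm}
For $0<\epsilon<1$, Theorem \ref{MainThm} remains true when the condition on $N$ is replaced by $N\geq K(d^7\epsilon^{-2})^{1+c}$.
\end{thm}

We quote two results for this. The first is Nelson's inequality \cite{Nelson}: if $1<s\leq t$ and $\rho^2\leq(s-1)/(t-1)$, then $|U_\rho P|_t\leq|P|_s$. The second is Lemma 6 of \cite{KM}, in which $\|\nabla^jp\|^2$ denotes the sum of the squares of all partial derivatives of $p$ of order $j$.

\begin{lem}[Kelley and Meka]\label{KMLem}
There is an absolute constant $C_0\geq1$ such that, for every $p$ of degree at most $d$ and every $0<\tau<1$, with probability at least $1-\tau$ we have
$$
\|\nabla^jp(Y)\|\leq\frac{C_0d^3}{\tau}\,\|\nabla^{j-1}p(Y)\|\qquad\text{for all }1\leq j\leq d.
$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{polyThm}]
Put $\delta=\epsilon/(8C_0d^3)$ and $M=d/\delta^2$. Let $r\geq4$ be even with $\frac{r+1}{r-2}\leq1+c$, and suppose that $k\geq2dr$ and $N\geq rM$.

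We first improve Proposition \ref{antiProp}. By Gaussian integration by parts, the coefficient of $z\mapsto q(y+\delta z)$ on the normalized Hermite polynomial of index $\alpha$ is $\delta^{|\alpha|}\partial^\alpha p(y)/\sqrt{\alpha!}$; this expansion is also used in \cite{KM}. Parseval's identity gives
$$
F(y)=\sum_\alpha\frac{\delta^{2|\alpha|}}{\alpha!}(\partial^\alpha p(y))^2\leq\sum_{j=0}^d\delta^{2j}\|\nabla^jp(y)\|^2.
$$
By Lemma \ref{KMLem} with $\tau=\epsilon/4$, we thus have $F(Y)\leq\sum_j4^{-j}p(Y)^2\leq4p(Y)^2$ with probability at least $1-\epsilon/4$.

Next we improve Proposition \ref{stableProp}. In the notation of its proof, $\gamma:=\rho\sqrt{rd}\leq\sqrt{rM/N}\leq1$, and $U_\rho=U_{1/\sqrt r}\,U_\gamma\,U_{1/\sqrt d}$. Applying Nelson's inequality to the outer factors and \eqref{gapEq} to the middle one gives
$$
|U_\rho P-\E[P]|_r\leq\gamma\,|U_{1/\sqrt d}P|_2\leq\gamma\,|P|_{1+1/d}
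$$
for every polynomial $P$. Now $|Q|_{1+1/d}\leq1$, and by Lemma \ref{hyperLem},
$$
|Q^2|_{1+1/d}=|Q|_{2+2/d}^2\leq(1+2/d)^d\leq e^2.
$$
So Proposition \ref{stableProp} holds with $\beta=e^2\sqrt{rM/N}$.

Using this $\beta$ and $\eta=1/2$ in \eqref{mainEq}, for both $f$ and $-f$, we get
$$
|\E[f(X)]-\E[f(Y)]|\leq\epsilon/2+O_r\big(M^{r/2}N^{1-r/2}\big).
$$
Since $1/\epsilon\leq\sqrt M$, the last term is less than $\epsilon/2$ once $N$ exceeds a large enough multiple, depending only on $r$, of $M^{(r+1)/(r-2)}$. As $M=64C_0^2d^7\epsilon^{-2}$, both this condition and $N\geq rM$ follow from the hypothesis when $K$ is large in terms of $c$.
\end{proof}

\end{document}
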